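\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{d_\infty}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Convergence to equilibrium for a nematic liquid crystal flow\\
with stabilizing boundary data and external force:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Grasselli and Wu showed that solutions of the simplified Ericksen--Leslie
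system converge to a single equilibrium, at an algebraic rate, when the
boundary datum stabilizes and the external force decays. We give a short proof,
in 2D and in 3D. The limit and the rate both come from one scalar inequality for
the tail of the dissipation. Stronger norms are then reached by linear parabolic
estimates on time intervals of fixed length. The rate is obtained under weaker
hypotheses than before. We also show by a smooth example that convergence of the
director in $H^2$ needs more time regularity of the boundary datum than the
original statement assumes, and we give a necessary and sufficient condition
for it.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a bounded domain with smooth boundary
$\Gamma$. We study the velocity $v$ and the director $d$ of a nematic liquid
crystal governed by
\begin{align}
v_t+v\cdot\nabla v-\nu\Delta v+\nabla\pi&=-\nabla\cdot(\nabla d\odot\nabla d)+g(t),
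\qquad\nabla\cdot v=0,\label{eq:v}\\
d_t+v\cdot\nabla d&=\Delta d-f(d)\label{eq:d}
\end{align}
in $\Omega\times(0,\infty)$, with
\begin{equation}\label{eq:bc}
v=0,\quad d=h(t)\quad\text{on }\Gamma,\qquad (v,d)|_{t=0}=(v_0,d_0).
\end{equation}
Here $\nu>0$, $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and
$f=\nabla F$ for the Ginzburg--Landau potential
$F(d)=\frac\kappa4(|d|^2-1)^2$, $\kappa>0$. As in \cite{GW}, the other physical
constants are set equal to one.

The autonomous problem was analyzed by Lin and Liu \cite{LL}. Wu \cite{Wu} proved
that its trajectories have a single limit, by the method of \L ojasiewicz and
Simon \cite{Lo,Si}. Well-posedness for time-dependent $h$ is treated in
\cite{Bo,CGM}. Grasselli and Wu \cite{GW} proved convergence to a single
equilibrium, with a rate, when $h(t)\to h_\infty$ and $g(t)\to0$. Their main
results are Theorems 4.1 and 4.2 in 2D, and Theorem 5.2 is the 3D counterpart (we
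use the numbering of the arXiv version). The proof rests on coupled higher-order
energy inequalities and on a \L ojasiewicz--Simon inequality extended to variable
boundary values. It goes on to describe the $\omega$-limit set, to trap the
trajectory near one of its points, and to derive the rates in three further
stages.

Our proof needs none of these steps. It has three ingredients.
\begin{enumerate}
\item We subtract from $d$ the harmonic extension $\ell$ of $h-h_\infty$. The
difference has fixed boundary values, and we use a gradient inequality that holds
near a whole energy level. So we need not know where the trajectory is, and no
trapping argument is required.
\item If $D^2$ is the dissipation, then
$Y(t)=\int_t^\infty D^2+(1+t)^{-\beta}$ satisfies $Y^{2-2\theta}\le-CY'$ for
suitable $\beta$ and $\theta$. This gives the limit and the rate at once, for weak
solutions.
\item Regularity comes last, when the solution is already close to equilibrium.
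In 2D the system then decouples into a linear equation for $d$ and the
Navier--Stokes equations with a known small force.
\end{enumerate}

One assertion of \cite{GW} has to be corrected. Theorem 4.1 there claims
$d(t)\to\di$ in $H^2$ under (H1)--(H3) below, and Proposition \ref{pr:ex} is a
smooth counterexample. Under these hypotheses we prove that $v\to0$ in $V$, that
$d\to\di$ in $H^1$, and that $d-p\to\di$ in $H^2$, where $p$ solves the linear heat
equation with boundary datum $h-h_\infty$. Thus the $H^2$ claim is true exactly
when $p\to0$ in $H^2$. This is so under either set of hypotheses of
\cite[Theorem 4.2]{GW}, and that theorem is recovered in full. The separate
results of \cite{GW} on large viscosity and on local minimizers are not discussed
here.

Several of the ideas have a history. For autonomous problems, convergence of weak
solutions was derived from an energy inequality in \cite{PRS,CG}, and recently by
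Grasselli and Poiatti \cite{GP}. The last work is the closest in spirit: it uses
the gradient inequality only at times of bounded dissipation, together with a lemma
of Feireisl and Simondon \cite{FS} on the tail of the dissipation. Making the
gradient inequality uniform by compactness is standard \cite{HJ}, and our proof of
it combines Simon's finite-dimensional reduction with the global one of Amann
\cite{Am}. Decaying corrections of the energy go back to \cite{HT,CJ}, and a power
of $1+t$ is used for this purpose in the proof of \cite[Theorem 5.3]{GW}. The
lifting functions are those of \cite{CGM,GW}, up to a fixed harmonic function. The
uniqueness argument in 3D is Serrin's \cite{Se}.

Section \ref{s:pre} contains the hypotheses, the energy inequality and the textbook
estimates that we quote. The gradient inequality is proved in Section \ref{s:LS}
and the main theorem in Section \ref{s:2d}. Section \ref{s:3d} adds the one
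further step needed in 3D. The Appendix deals with the lifting functions and the
counterexample. No result of \cite{GW} is used.

\section{Preliminaries: weak solutions and basic estimates}\label{s:pre}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\Omega)$, and use the same symbols for scalar and vector-valued spaces. $H$
and $V$ are the closures of the solenoidal test fields in $L^2$ and $H^1_0$, and
$S$ is the Stokes operator. The space $H^1_0$ carries the norm $\|\nabla\cdot\|$,
and $H^{-1}$ the dual norm. $L^r_{tb}$ consists of the functions whose $L^r$ norms
on $(t,t+1)$ are bounded for $t\ge0$. Constants may depend on the data and on the
solution, but never on time.

Throughout, $|h|\le1$, $h\in L^2_{tb}(0,\infty;H^{5/2}(\Gamma))$, and for some
$\gamma>0$ and all $t\ge0$:
\begin{itemize}
\item[(H1)] $\int_t^\infty\|h_t\|_{H^{1/2}(\Gamma)}\,d\tau\le C(1+t)^{-1-\gamma}$;
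\item[(H2)] $\int_t^\infty\|h_t\|^2_{H^{1/2}(\Gamma)}\,d\tau\le C(1+t)^{-1-\gamma}$;
\item[(H3)] $\int_t^\infty\|g\|^2\,d\tau\le C(1+t)^{-1-\gamma}$.
\end{itemize}
These are the assumptions of \cite[Theorem 4.1]{GW}. By (H1), $h(t)$ has a limit
$h_\infty$ in $H^{1/2}(\Gamma)$. It lies in $H^{5/2}(\Gamma)$, because $h$ is
bounded in that space along a sequence of times tending to infinity. Keeping the
labels of \cite{GW}, we sometimes also assume
\begin{itemize}
\item[(H5)] $\|h_t(t)\|_{L^2(\Gamma)}\le C(1+t)^{-1-\gamma}$;
\item[(H7)] $\|h(t)-h_\infty\|_{H^{3/2}(\Gamma)}\le C(1+t)^{-1-\gamma}$.
\end{itemize}

Define $\ell$ and $p$ by
\[
\Delta\ell=0,\qquad p_t=\Delta p,\qquad
\ell|_\Gamma=p|_\Gamma=h-h_\infty,\qquad p(0)=\ell(0).
\]
The maximum principle, elliptic regularity and (H1), (H2) give
\begin{equation}\label{eq:l}
|\ell|\le2,\quad \ell\in L^2_{tb}(0,\infty;H^3),\quad
\|\ell(t)\|_{H^1}+\int_t^\infty\!\big(\|\ell_t\|_{H^1}+\|\ell_t\|_{H^1}^2\big)d\tau
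\le C(1+t)^{-1-\gamma}.
\end{equation}
Moreover $\ell$ is bounded in $H^2$ and tends to zero there (Lemma \ref{le:lift}).
Set
\begin{gather*}
u=d-\ell,\qquad\mu=-\Delta d+f(d),\qquad D^2=\nu\|\nabla v\|^2+\|\mu\|^2,\\
\cE=\frac12\|v\|^2+\frac12\|\nabla u\|^2+\int_\Omega F(d)\,dx.
\end{gather*}
Note that $u|_\Gamma=h_\infty$ and $\Delta u=\Delta d$. With the notation
$y\cdot\nabla d=\sum_ky_k\nabla d_k$ for director-valued $y$, the right-hand side of
\eqref{eq:v} equals $g-\Delta d\cdot\nabla d$, and also $g+\mu\cdot\nabla d$, up to
gradients.

\begin{definition}
A \emph{weak solution} is a weakly continuous curve
$(v,d):[0,\infty)\to H\times H^1$ in $L^2_{loc}([0,\infty);V\times H^2)$, with
$|d|\le1$, that solves \eqref{eq:v}--\eqref{eq:bc} in the usual weak sense and
satisfies
\begin{equation}\label{eq:en}
\cE(t)+\int_s^tD^2\,d\tau\le\cE(s)+\int_s^t\big[(\ell_t,\Delta d)+(g,v)\big]d\tau
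\end{equation}
for all $t\ge s$ and all $s$ in a set $\cT\ni0$ of full measure in $[0,\infty)$.
\end{definition}

For existence when $(v_0,d_0)\in H\times H^1$, $|d_0|\le1$ and
$d_0|_\Gamma=h(0)$, see \cite{Bo}. In 2D, \eqref{eq:en} is automatic and is an
equality. Indeed $v,\nabla d\in L^4_{loc}(L^4)$, so $v_t\in L^2_{loc}(V^*)$ and
$d_t\in L^2_{loc}(L^2)$. We may therefore test \eqref{eq:v} with $v$ and
\eqref{eq:d} with $\mu$, and use
$\frac d{dt}(\frac12\|\nabla u\|^2+\int F(d))=(d_t,\mu)+(\ell_t,\Delta d)$. In 3D,
\eqref{eq:en} is the usual Leray--Hopf condition, which Galerkin limits inherit by
lower semicontinuity.

\begin{lemma}\label{le:en}
A weak solution is bounded in $H\times H^1$ on $[0,\infty)$. The energy $\cE$ has a
limit $\cE_\infty$ as $t\to\infty$ in $\cT$, and
\begin{equation}\label{eq:tail}
\int_s^\infty D^2\,d\tau\le2(\cE(s)-\cE_\infty)+C(1+s)^{-1-\gamma},\qquad s\in\cT.
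\end{equation}
\end{lemma}
\begin{proof}
Since $\Delta d=f(d)-\mu$ and $|d|\le1$, the last integrand in \eqref{eq:en} is at
most $\frac12D^2+C(\|\ell_t\|+\|\ell_t\|^2+\|g\|^2)$. Hence
$\cE(t)+\frac12\int_s^tD^2\le\cE(s)+C(1+s)^{-1-\gamma}$. Taking $s=0$ gives the
bound. The same inequality shows $\limsup\cE\le\liminf\cE$ along $\cT$, and
\eqref{eq:tail} follows on letting $t\to\infty$.
\end{proof}

We quote three standard facts. Let $I=(s,s+2)$ and write $L^qX$ for $L^q(I;X)$. Put
\begin{align*}
\cW&=H^1(I;L^4)\cap L^2(I;W^{2,4}\cap W^{1,4}_0)\hookrightarrow C(\bar I;W^{1,4}),\\
\cU&=H^1(I;H)\cap L^2(I;V\cap H^2)\hookrightarrow C(\bar I;V).
\end{align*}
\begin{itemize}
\item[(F1)] \emph{Heat equation} \cite[Chapter 6]{PS}. If $G\in L^2L^4$ and
$z_0\in H^2\cap H^1_0$, then $z_t-\Delta z=G$, $z(s)=z_0$ has a unique solution in
$\cW$, and $\|z\|_{\cW}\le C(\|z_0\|_{H^2}+\|G\|_{L^2L^4})$. (The trace space is
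$B^1_{4,2}$ with zero boundary values, and $H^2\subset B^1_{4,2}\subset W^{1,4}$ for
$n\le3$.)
\item[(F2)] \emph{Stokes and Navier--Stokes equations} \cite[Chapter III]{Te}. For
a force $G\in L^2L^2$ and an initial value $z_0\in V$, the Stokes problem has a
unique solution $z\in\cU$, and $\|z\|_{\cU}\le C(\|z_0\|_V+\|G\|_{L^2L^2})$. If
$n=2$, the Navier--Stokes problem with these data has a unique weak solution. It
belongs to $\cU$ and satisfies
$\frac d{dt}\|\nabla z\|^2+\nu\|Sz\|^2\le C\|G\|^2+C\|z\|^2\|\nabla z\|^4$.
\item[(F3)] \emph{Smoothing}. Let $A=-\Delta$ with domain $H^2\cap H^1_0$. For
$0\le\sigma<\frac14$ the domain of $A^\sigma$ is $H^{2\sigma}$, with no boundary
condition \cite[Chapter 1, \S11]{LM}. So, by the spectral theorem,
\[
\|Ae^{-\tau A}\psi\|\le C\tau^{\sigma-1}e^{-c\tau}\|\psi\|_{H^{2\sigma}},\qquad
\Big\|A\!\int_s^te^{-(t-\tau)A}\psi(\tau)\,d\tau\Big\|\le\|\psi\|_{L^2(s,t;H^1_0)}.
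\]
\end{itemize}

\section{\L ojasiewicz--Simon inequality on an energy level}\label{s:LS}

On $\cN=\{u\in H^1:u|_\Gamma=h_\infty\}$ consider
\[
E(u)=\frac12\|\nabla u\|^2+\int_\Omega F(u)\,dx,\qquad
E'(u)=-\Delta u+f(u)\in H^{-1}.
\]
We start from the finite-dimensional inequality of \L ojasiewicz \cite{Lo}: if
$\Lambda$ is real analytic near $\xi_0\in\mathbb R^N$, then
$|\Lambda(\xi)-\Lambda(\xi_0)|^{1-\theta}\le C|\Lambda'(\xi)|$ near $\xi_0$, for some
$\theta\in(0,\frac12)$ and $C>0$.

\begin{lemma}\label{le:LS}
For each $E_0\in\mathbb R$ there are $\theta\in(0,\frac12)$, $\delta\in(0,1)$ and
$C>0$ such that
\begin{equation}\label{eq:LS}
|E(u)-E_0|^{1-\theta}\le C\|E'(u)\|_{H^{-1}}
\end{equation}
for all $u\in\cN$ with $|E(u)-E_0|\le\delta$.
\end{lemma}
\begin{proof}
Let $d_*\in\cN$ be harmonic. Split $H^1_0=X\oplus X^\perp$, where $X$ is spanned by
the finitely many eigenfunctions of $A$ with eigenvalue at most $2\kappa$. Since
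$\nabla^2F\ge-\kappa$,
\begin{equation}\label{eq:cvx}
E''(u)[\zeta,\zeta]\ge\|\nabla\zeta\|^2-\kappa\|\zeta\|^2\ge\tfrac12\|\nabla\zeta\|^2,
\qquad u\in\cN,\ \zeta\in X^\perp.
\end{equation}
So for $\xi\in X$ the functional $E$ has a unique minimizer $u_\xi$ on
$d_*+\xi+X^\perp$. As $E$ is a continuous polynomial on $H^1$, \eqref{eq:cvx} and
the analytic implicit function theorem show that $u_\xi$ is analytic in $\xi$. Thus
$\Lambda(\xi)=E(u_\xi)$ is analytic on $X$, with $\Lambda'(\xi)=E'(u_\xi)|_X$ and
$\Lambda(\xi)\ge\frac12\|\nabla\xi\|^2$. Cover the compact set $\{\Lambda=E_0\}$ by
finitely many neighborhoods in which the inequality of \L ojasiewicz holds. As
$\Lambda$ is proper, we obtain $\theta,C$ and $\delta\le\frac12$ such that
\[
|\Lambda(\xi)-E_0|^{1-\theta}\le C|\Lambda'(\xi)|\qquad
\text{if }|\Lambda(\xi)-E_0|\le2\delta.
\]

Let $u\in d_*+\xi+X^\perp$ satisfy $|E(u)-E_0|\le\delta$, and put
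$\eta=\|E'(u)\|_{H^{-1}}$. We may assume $2\eta^2\le\delta$, since otherwise
\eqref{eq:LS} is trivial. As $E'(u_\xi)$ vanishes on $X^\perp$, \eqref{eq:cvx} gives
\[
\tfrac12\|\nabla(u-u_\xi)\|^2\le\langle E'(u),u-u_\xi\rangle,\qquad
0\le E(u)-\Lambda(\xi)\le\langle E'(u),u-u_\xi\rangle.
\]
Hence $\|\nabla(u-u_\xi)\|\le2\eta$ and $|E(u)-\Lambda(\xi)|\le2\eta^2\le\delta$.
Both $u$ and $u_\xi$ lie in the bounded set $\{E\le E_0+1\}$, on which $E'$ is
Lipschitz, so $|\Lambda'(\xi)|\le C\eta$. Therefore
$|E(u)-E_0|^{1-\theta}\le(2\eta^2)^{1-\theta}+C\eta\le C\eta$.
\end{proof}

We call $\theta\in(0,\frac12)$ an \emph{exponent} of a critical point $\psi\in\cN$
if \eqref{eq:LS} holds with $E_0=E(\psi)$ for $u$ in some neighborhood of $\psi$ in
$\cN$. By the lemma, every critical point has an exponent.

\begin{remark}
The lemma also follows at once from the classical local inequality. If it failed,
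there would be $u_k$ with $E(u_k)\to E_0$ and
$k\|E'(u_k)\|_{H^{-1}}<|E(u_k)-E_0|^{1-1/k}$. As $f:H^1\to H^{-1}$ is compact, a
subsequence would converge in $H^1$ to a critical point at level $E_0$,
contradicting the local inequality there. This version applies to other potentials
for which the local inequality is known. The rest of the paper uses only the
smoothness of $F$ and the bound $|d|\le1$.
\end{remark}

\section{Long-time behavior in 2D}\label{s:2d}

\begin{theorem}\label{th:main}
Let $n=2$, assume {\rm(H1)--(H3)}, and let $(v,d)$ be a weak solution. There is a
critical point $\di\in\cN\cap H^3$ of $E$ with the following properties. Let
$\theta$ be any exponent of $\di$, and put
\begin{equation}\label{eq:rho}
\rho=\min\Big\{\frac{\theta}{1-2\theta},\frac\gamma2\Big\}.
\end{equation}
\begin{itemize}
\item[\rm(i)] There are $T$ and $C$ such that, for $t\ge T$,
\[
\|v(t)\|_V+\|d(t)-\di\|_{H^1}+\|d(t)-\di-p(t)\|_{H^2}\le C(1+t)^{-\rho}.
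\]
In particular, $(v,d)\to(0,\di)$ in $V\times H^2$ if and only if $p\to0$ in $H^2$.
\item[\rm(ii)] If $h_t\in L^r_{tb}(0,\infty;L^2(\Gamma))$ for some $r>4$, for
instance if {\rm(H5)} holds, then $(v,d)\to(0,\di)$ in $V\times H^2$.
\item[\rm(iii)] If {\rm(H5)} and {\rm(H7)} hold, then
$\|v(t)\|_V+\|d(t)-\di\|_{H^2}\le C(1+t)^{-\rho}$ for $t\ge T$.
\end{itemize}
\end{theorem}

\begin{remark}
The rate in \cite[Theorem 4.2]{GW} is $\theta'/(1-2\theta')$, where
$\theta'\le\theta$ and $\theta'<\frac{\gamma}{2(1+\gamma)}$. It never exceeds $\rho$.
The hypothesis (H4) there, $\|g\|^2\le C(1+t)^{-2-\gamma}$, implies (H3). The
hypothesis (H6), $\|h_t\|_{H^{1/2}(\Gamma)}\le C(1+t)^{-1-\gamma}$, implies (H2) and
(H5). So (i) and (iii) contain both estimates of that theorem. They extend to all
$t\ge0$ on enlarging $C$, because weak solutions are bounded in $H\times H^1$ and
strong solutions are bounded in $V\times H^2$ on $[0,T]$. Part (ii) is false for
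$r=4$; see Proposition \ref{pr:ex}.
\end{remark}

\subsection{Convergence to equilibrium}

This part of the proof is the same in both dimensions.

\begin{proposition}\label{pr:core}
Let $n=2$ or $3$, and let $(v,d)$ be a weak solution. There is a critical point
$\di\in\cN\cap H^3$ with $|\di|\le1$ such that $w=d-\di-\ell$ satisfies
\begin{equation}\label{eq:core}
\int_t^{t+3}\big(\|v\|_V^2+\|w\|_{H^2}^2\big)d\tau\le C(1+t)^{-2\rho},\qquad t\ge0,
\end{equation}
where $\rho$ is given by \eqref{eq:rho} for any exponent $\theta$ of $\di$.
\end{proposition}
\begin{proof}
At first, let $\theta$ and $\delta$ be given by Lemma \ref{le:LS} with
$E_0=\cE_\infty$. Inequality \eqref{eq:LS} persists when $\theta$ is lowered, so we
may assume $\rho=\theta/(1-2\theta)\le\gamma/2$. Put $\beta=1/(1-2\theta)$. Then
\[
\beta=1+2\rho\le1+\gamma,\qquad\beta\theta=\rho,\qquad2\beta(1-\theta)=\beta+1.
\]

\textbf{Step 1.} We claim that, for almost every large $t$,
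\begin{equation}\label{eq:key}
|\cE(t)-\cE_\infty|^{1-\theta}\le C\big(D(t)+(1+t)^{-\beta(1-\theta)}\big).
\end{equation}
Since $u-d=-\ell$ and $|u|\le3$, we have
\[
|\cE-E(u)|\le C(D^2+\|\ell\|),\qquad\|E'(u)\|_{H^{-1}}\le C(D+\|\ell\|).
\]
Fix a small $\delta_1\in(0,1)$. If $D(t)>\delta_1$, then \eqref{eq:key} holds because
$\cE$ is bounded. If $D(t)\le\delta_1$ and $t\in\cT$ is large, then
$|E(u(t))-\cE_\infty|\le\delta$, so \eqref{eq:LS} applies to $u(t)$. It gives
$|\cE-\cE_\infty|^{1-\theta}\le C(D+\|\ell\|^{1-\theta})$, and \eqref{eq:key} follows
from \eqref{eq:l}.

\textbf{Step 2.} Let
\[
Y(t)=\int_t^\infty D^2\,d\tau+(1+t)^{-\beta},\qquad\text{so that}\qquad
-Y'=D^2+\beta(1+t)^{-\beta-1}.
\]
By \eqref{eq:tail} and \eqref{eq:key}, for almost every large $t$,
\[
Y^{1-\theta}\le C\big(D+(1+t)^{-(\beta+1)/2}\big)\le C(-Y')^{1/2}.
\]
This says that $(Y^{2\theta-1})'\ge c>0$. It also gives
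$D\le(-Y')^{1/2}\le-CY^{\theta-1}Y'$. Integrating the two inequalities, we find
\begin{equation}\label{eq:D}
\int_t^\infty D^2\,d\tau\le Y(t)\le C(1+t)^{-\beta},\qquad
\int_t^\infty D\,d\tau\le CY(t)^\theta\le C(1+t)^{-\rho}.
\end{equation}

\textbf{Step 3.} From $d_t=-\nabla\cdot(d\otimes v)-\mu$ and $|d|\le1$ we get
$\|d_t\|_{H^{-1}}\le CD$. So $d(t)$ has a limit $\di$ in $H^{-1}$, and
$\|d(t)-\di\|_{H^{-1}}\le C(1+t)^{-\rho}$. By Lemma \ref{le:en} the convergence is
also weak in $H^1$ and strong in $L^2$. Thus $\di\in\cN$ and $|\di|\le1$. Choose
$t_k\to\infty$ in $\cT$ with $D(t_k)\to0$. Since $\mu(t_k)\to0$, we have
$\Delta\di=f(\di)$, and $\di\in H^3$ by elliptic regularity.

For almost every $t$, the function $w$ lies in $H^2\cap H^1_0$, and
\begin{equation}\label{eq:mu}
\mu=-\Delta w+\varphi,\qquad\text{where }\varphi=f(d)-f(\di),\quad
|\varphi|\le C|w+\ell|.
\end{equation}
Hence $\|w\|_{H^2}\le C(D+\|w\|+\|\ell\|)$. Using
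$\|w\|^2\le C\|w\|_{H^2}\|w\|_{H^{-1}}$ to absorb $\|w\|$, we obtain
\begin{equation}\label{eq:w}
\|w(t)\|_{H^2}\le C\big(D(t)+(1+t)^{-\rho}\big).
\end{equation}
Together with \eqref{eq:D}, this proves \eqref{eq:core} for the present $\theta$.

Finally, \eqref{eq:w} shows that $\cE_\infty=\lim\cE(t_k)=E(\di)$. It also shows that
$u(t)=\di+w(t)$ lies in any prescribed neighborhood of $\di$ when $t$ is large,
$D(t)\le\delta_1$ and $\delta_1$ is small. These are the only times at which
\eqref{eq:LS} was used. So the whole argument applies with any exponent of $\di$.
\end{proof}

\subsection{Convergence rate in stronger norms}

Fix a large $t$ and put $\eps=(1+t)^{-\rho}$. By \eqref{eq:core} there is
$s\in(t-2,t-1)\cap\cT$ such that, on the interval $I=(s,s+2)\ni t$,
\begin{equation}\label{eq:small}
\|v(s)\|_V+\|w(s)\|_{H^2}+\|v\|_{L^2V}+\|w\|_{L^2H^2}\le C\eps.
\end{equation}
By \eqref{eq:l}, (H3) and \eqref{eq:mu}, we also have
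\begin{equation}\label{eq:data}
\|\ell\|_{L^\infty H^1}+\|\ell_t\|_{L^2L^4}+\|g\|_{L^2L^2}+\|\varphi\|_{L^2L^4}\le C\eps.
\end{equation}
Equation \eqref{eq:d} takes the form
\begin{equation}\label{eq:weq}
w_t-\Delta w+v\cdot\nabla d=-\ell_t-\varphi,\qquad w|_\Gamma=0.
\end{equation}

\begin{lemma}\label{le:reg}
If $n=2$ and $t$ is large, then
\begin{equation}\label{eq:reg}
\|v\|_{L^\infty V}+\|v\|_{L^2H^2}+\|w\|_{\cW}\le C\eps.
\end{equation}
\end{lemma}
\begin{proof}
Regard $v$ as given. By \eqref{eq:weq}, $w$ solves the linear problem
\begin{equation}\label{eq:lin}
z_t-\Delta z+v\cdot\nabla z=G,\qquad z|_\Gamma=0,\qquad z(s)=w(s),
\end{equation}
with $G=-\ell_t-\varphi-v\cdot\nabla(\di+\ell)$. Since $H^1\subset L^8$ and
$\di+\ell$ is bounded in $H^2$, we have $\|G\|_{L^2L^4}\le C\eps$. The
Gagliardo--Nirenberg inequalities $\|v\|_{L^4}^2\le C\|v\|\|v\|_V$ and
$\|\nabla z\|_{L^\infty}^2\le C\|z\|_{W^{1,4}}\|z\|_{W^{2,4}}$ give
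\[
\|v\cdot\nabla z\|_{L^2L^4}\le\|v\|_{L^4L^4}\|\nabla z\|_{L^4L^\infty}
\le C\eps^{1/2}\|z\|_{\cW}.
\]
For small $\eps$, (F1) and a Neumann series therefore yield a solution $z\in\cW$ of
\eqref{eq:lin} with $\|z\|_{\cW}\le C\eps$. Testing the equation for $z-w$ with
$z-w$ removes the drift term and shows that $z=w$.

Now $v$ is a weak solution of the Navier--Stokes equations with force
$g+\mu\cdot\nabla d$, and by \eqref{eq:mu}
\[
\|\mu\cdot\nabla d\|_{L^2L^2}\le\|\mu\|_{L^2L^4}\|\nabla d\|_{L^\infty L^4}\le C\eps.
\]
As $\int_I\|v\|^2\|\nabla v\|^2\le C$, the bound on $v$ follows from (F2) and
Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:reg} and \eqref{eq:data},
$\|v\|_V+\|d-\di\|_{H^1}\le C\eps$ throughout $I$. It remains to estimate
$q=d-\di-p=w-(p-\ell)$, which solves
\[
q_t+Aq=-v\cdot\nabla d-\varphi.
\]
We have $\|q(s)\|\le C\eps$ by \eqref{eq:small} and Lemma \ref{le:lift}(a). Since
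$\nabla\di$ is bounded,
$\|\varphi\|_{L^\infty H^1}\le C\|d-\di\|_{L^\infty H^1}\le C\eps$. The product
$v\cdot\nabla d$ vanishes on $\Gamma$, and $d=\di+\ell+w$ is bounded in
$L^\infty W^{1,4}\cap L^2W^{2,4}$ independently of $t$. Hence
\[
\|v\cdot\nabla d\|_{L^2H^1_0}\le C\|v\|_{L^2W^{1,4}}\|d\|_{L^\infty W^{1,4}}
+C\|v\|_{L^\infty L^4}\|d\|_{L^2W^{2,4}}\le C\eps.
\]
Recall that $1\le t-s\le2$. Duhamel's formula and (F3), with $\sigma=0$ for $q(s)$
and $\sigma=\frac18$ for $\varphi$, give
\[
\|Aq(t)\|\le C\|q(s)\|+\|v\cdot\nabla d\|_{L^2H^1_0}
+C\int_s^t(t-\tau)^{-7/8}\|\varphi(\tau)\|_{H^1}\,d\tau\le C\eps.
\]
This proves (i). Parts (ii) and (iii) follow from (i) and Lemma
\ref{le:lift}(b),(c).
\end{proof}

\section{Long-time behavior in 3D}\label{s:3d}

\begin{theorem}
Theorem \ref{th:main} also holds for every weak solution when $n=3$.
\end{theorem}
\begin{proof}
The dimension was used only in Lemma \ref{le:reg}, so it suffices to derive
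\eqref{eq:reg} from \eqref{eq:small} and \eqref{eq:data}. We freeze the linear terms
by setting
\[
G_1=g-\Delta w\cdot\nabla\di-f(\di)\cdot\nabla(w+\ell),\qquad
G_2=-\ell_t-\varphi-v\cdot\nabla\di.
\]
Then $\|G_1\|_{L^2L^2}+\|G_2\|_{L^2L^4}\le C\eps$. The pair $U=(v,w)$ is a weak
solution on $I$ of
\begin{equation}\label{eq:sys}
\begin{aligned}
\wt v_t-\nu\Delta\wt v+\nabla\wt\pi
&=G_1-\wt v\cdot\nabla\wt v-\Delta\wt w\cdot\nabla(\wt w+\ell),
\qquad\nabla\cdot\wt v=0,\\
\wt w_t-\Delta\wt w&=G_2-\wt v\cdot\nabla(\wt w+\ell),
\end{aligned}
\end{equation}
with zero boundary values and initial value $U(s)$.

\textbf{Step 1. A small regular solution.} Since $H^2\subset L^\infty$, H\"older's
inequality gives
\begin{gather*}
\|\wt v\cdot\nabla z\|_{L^2L^2}\le C\|\wt v\|_{\cU}\|z\|_{\cU},\\
\|\Delta\wt w\cdot\nabla y\|_{L^2L^2}+\|\wt v\cdot\nabla y\|_{L^2L^4}
\le C(\|\wt v\|_{\cU}+\|\wt w\|_{\cW})\|\nabla y\|_{L^\infty L^4}.
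\end{gather*}
Also $\|\nabla\ell\|_{L^\infty L^4}\to0$ as $t\to\infty$. By (F1) and (F2), for large
$t$ the Picard map of \eqref{eq:sys} is a contraction of a ball of radius $C\eps$ in
$\cU\times\cW$. Let $\wt U=(\wt v,\wt w)$ be its fixed point. We must show that
$U=\wt U$.

\textbf{Step 2. Energy inequality for $U$.} For pairs $U_i=(v_i,w_i)$ put
\begin{align*}
[U_1,U_2]&=(v_1,v_2)+(\nabla w_1,\nabla w_2),\qquad|U_1|^2=[U_1,U_1],\\
a(U_1,U_2)&=\nu(\nabla v_1,\nabla v_2)+(\Delta w_1,\Delta w_2),\qquad
\cG(U_1)=(G_1,v_1)-(G_2,\Delta w_1),\\
b(U_1,U_2,U_3)&=(v_1\cdot\nabla v_2,v_3)+(v_3\cdot\nabla w_1,\Delta w_2)
-(v_2\cdot\nabla w_1,\Delta w_3).
\end{align*}
The form $b$ is antisymmetric in its last two arguments. With $L=(0,\ell)$, system
\eqref{eq:sys} reads $[U_t,\Phi]+a(U,\Phi)+b(U+L,U,\Phi)=\cG(\Phi)$. We claim that
\begin{equation}\label{eq:enU}
\tfrac12|U(t')|^2+\int_s^{t'}a(U,U)\,d\tau\le\tfrac12|U(s)|^2
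+\int_s^{t'}\cG(U)\,d\tau,\qquad t'\in I.
\end{equation}
Indeed, $\frac12|U|^2-\cE$ equals $(w,f(\di))-\int F(d)$ plus a constant. This
function is absolutely continuous, because $d_t\in L^2L^{3/2}$, and by \eqref{eq:d}
its derivative is $(\varphi,\mu)-(v\cdot\nabla d+\ell_t,f(\di))$. Add this to
\eqref{eq:en}, and insert $\mu=\varphi-\Delta w$ and $\Delta d=\Delta w+f(\di)$. The
result is \eqref{eq:enU}, since $(v\cdot\nabla\di,f(\di))=0$ implies
\[
\cG(U)=(g,v)+(\varphi+\ell_t,\Delta w)-(v\cdot\nabla d,f(\di)).
\]

\textbf{Step 3. Uniqueness.} The regular solution $\wt U$ satisfies \eqref{eq:enU}
with equality. We may test the equation of $U$ with $\wt U$, and conversely, after
mollifying in time. This is because $v_t\in L^{4/3}V^*$ and $w_t\in L^2L^{3/2}$, while
$\wt v\in C(\bar I;V)$, $\Delta\wt w\in L^2L^4$ and
$\wt v_t,\wt w_t\in L^2L^2$. With $Z=U-\wt U=(z,y)$, antisymmetry gives
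\[
[U,\wt U]\Big|_s^{t'}+2\int_s^{t'}a(U,\wt U)\,d\tau
=\int_s^{t'}\big(\cG(U)+\cG(\wt U)-b(Z,Z,\wt U)\big)d\tau.
\]
Subtracting this from the sum of the two energy relations, we get
\[
\tfrac12|Z(t')|^2+\int_s^{t'}a(Z,Z)\,d\tau\le\int_s^{t'}b(Z,Z,\wt U)\,d\tau.
\]
Moreover,
\begin{align*}
b(Z,Z,\wt U)&=(z\cdot\nabla z,\wt v)+(\wt v\cdot\nabla y,\Delta y)
-(z\cdot\nabla y,\Delta\wt w)\\
&\le a(Z,Z)+C\big(\|\wt v\|_{L^\infty}^2+\|\Delta\wt w\|_{L^4}^2\big)|Z|^2.
\end{align*}
The coefficient of $|Z|^2$ is integrable on $I$, so $Z=0$ by Gronwall's lemma.
\end{proof}

\section{Appendix}

We prove the remaining properties of the lifting functions, and then give the
counterexample.

\begin{lemma}\label{le:lift}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(a)] $\ell$ is bounded in $H^2$, $\|\ell(t)\|_{H^2}\to0$, and
$\|p(t)-\ell(t)\|^2\le C(1+t)^{-1-\gamma}$.
\item[\rm(b)] If $h_t\in L^r_{tb}(0,\infty;L^2(\Gamma))$ with $r>4$, then
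$\|p(t)\|_{H^2}\to0$.
\item[\rm(c)] If {\rm(H5)} and {\rm(H7)} hold, then
$\|p(t)\|_{H^2}\le C(1+t)^{-1-\gamma}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $k=h-h_\infty$, and let $\|\cdot\|_\sigma$ be the norm of $H^\sigma(\Gamma)$
defined through the Laplace--Beltrami operator. Then
$\|k\|_{3/2}^2\le\|k\|_{5/2}\|k\|_{1/2}$ and
$|\frac d{dt}\|k\|_{3/2}^2|\le2\|k\|_{5/2}\|k_t\|_{1/2}$. Therefore
\[
\|k(t)\|_{3/2}^2\le\int_t^{t+1}\|k\|_{5/2}\big(\|k\|_{1/2}+2\|k_t\|_{1/2}\big)d\tau
\le C(1+t)^{-(1+\gamma)/2},
\]
and $\|\ell\|_{H^2}\le C\|k\|_{3/2}$. Next,
$p(t)-\ell(t)=-\int_0^te^{-(t-\tau)A}\ell_t(\tau)\,d\tau$. Split this integral at
$t/2$, and use $\|e^{-\tau A}\|\le e^{-c\tau}$ and \eqref{eq:l}, to get the last
bound.

(b), (c) Harmonic extension is bounded from $L^2(\Gamma)$ to $H^{1/2}(\Omega)$
\cite[Chapter 2]{LM}. So (F3) gives, for $0<\sigma<\frac14$,
\[
\|p(t)\|_{H^2}\le C\|k(t)\|_{3/2}
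+C\int_0^t(t-\tau)^{\sigma-1}e^{-c(t-\tau)}\|h_t(\tau)\|_{L^2(\Gamma)}\,d\tau.
\]
Part (c) follows by splitting at $t/2$. For (b), choose $r_1\in(4,r)$ and
$\sigma\in(\frac1{r_1},\frac14)$. Interpolation with (H2) shows that
$\|h_t\|_{L^{r_1}(t,t+1;L^2(\Gamma))}\to0$. By H\"older's inequality on unit
intervals, the integral tends to zero.
\end{proof}

\begin{proposition}\label{pr:ex}
Let $\Omega$ be the unit ball in $\mathbb R^2$ or $\mathbb R^3$, and let $g=0$. There
is a smooth datum $h$ with $|h|\le1$, $h\in L^\infty(0,\infty;H^{5/2}(\Gamma))$ and
$h_t\in L^4_{tb}(0,\infty;L^2(\Gamma))$, satisfying {\rm(H1)} and {\rm(H2)} for every
$\gamma>0$, and a solution $(v,d)\in C^\infty(\overline\Omega\times[0,\infty))$, such
that $d(t)$ does not converge in $H^2$.
\end{proposition}
\begin{proof}
Take $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1=\chi(\frac12)$, a unit vector
$\mathbf e$, and $\tau_k=2^{-k}$. Put
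\[
h(x,t)=\alpha(t)\mathbf e,\qquad
\alpha(t)=\sum_{k\ge1}\tau_k^{3/4}\chi\Big(\frac{t-k}{\tau_k}\Big).
\]
Since $\int_k^{k+1}|\alpha'|^j\,dt=C_j\tau_k^{1-j/4}$, the choices $j=1,2,4$ show
that $h$ has the stated properties. Let $\phi$ solve
$\phi_t=\Delta\phi-\kappa(\phi^2-1)\phi$ with $\phi|_\Gamma=\alpha$ and $\phi(0)=0$.
It is smooth and radial, and $|\phi|\le1$. The radial field $\Delta\phi\,\nabla\phi$
is a gradient, so $v=0$, $d=\phi\,\mathbf e$ solves \eqref{eq:v}--\eqref{eq:bc}.

Suppose that $d(t)$ converges in $H^2$. Then $\|d_t\|$ is bounded, by \eqref{eq:d}.
So $y_k=d(k+\tau_k/2)-d(k)$ satisfies $\|y_k\|\le C\tau_k$ and $\|y_k\|_{H^2}\to0$.
The trace and interpolation inequalities give
\[
|\Gamma|^{1/2}\tau_k^{3/4}=\|y_k\|_{L^2(\Gamma)}
\le C\|y_k\|^{1/2}\|y_k\|_{H^1}^{1/2}
\le C\|y_k\|^{3/4}\|y_k\|_{H^2}^{1/4}=o(\tau_k^{3/4}),
\]
a contradiction.
\end{proof}

\begin{remark}
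The discrepancy with \cite{GW} comes from Lemma 6.2(i) there, which asserts that
$\|\Delta p(t)\|\to0$ whenever $h_t\in L^2(0,\infty;H^{1/2}(\Gamma))$. Its proof uses
$\|\partial_{\mathbf n}z\|_{H^{-1/2}(\Gamma)}\le c\|z\|_{H^1}$ for $z=\Delta p$. This
bound holds for harmonic $z$, but not in general. For every $h$ for which the
assertion is true, Theorem \ref{th:main}(i) and Lemma \ref{le:lift}(a) give the
conclusion of \cite[Theorem 4.1]{GW} exactly as stated. For every other $h$, they
show that this conclusion fails.
\end{remark}

\end{document}
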